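\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{para}{}[section]

\newcommand{\si}{\sigma}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\dd}{\mathrm{dd}}
\newcommand{\prf}{\smallskip\noindent{\it Proof}. }
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{A short proof that the distant degree\\ is a limit degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $(K,\si)$ be a {\em difference field}, that is, a field together with one
of its endomorphisms, and assume that $\si(K)=K$. Consider a finite tuple $a$,
in some difference field extension of $K$, such that $\si(a)$ is algebraic
over $K(a)$. Two numbers measure the growth of the difference field
$K(a)_\si=K(a,\si(a),\ldots)$. They are Cohn's {\em limit degree} \cite{Co},
$$\ld(a/K)=\lim_{k\to\infty}[K(a,\ldots,\si^{k+1}(a)):K(a,\ldots,\si^k(a))],$$
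and the {\em distant degree} of Chatzidakis and Hrushovski \cite{CH},
$$\dd(a/K)=\lim_{k\to\infty}[K(a,\si^k(a)):K(a)]^{1/k}.$$
The main theorem of \cite{CH} (Theorems 1.8 and 1.9 there) provides a tuple
$b$ in $K(a)_\si$, with $a$ algebraic over $K(b)$, such that
$$\si^i(b)\in K(b,\si^\ell(b))\quad\hbox{whenever }0<i<\ell,$$
and hence such that $\dd(a/K)=\ld(b/K)$.

This note proves that theorem, in all characteristics, from the tower law and
the basic properties of minimal polynomials and transcendence degree. Among
the tuples $b$ in $K(a)_\si$ over which $a$ is algebraic, we take one for
which $[K(b,\si(b)):K(b)]$ is least. Theorem \ref{thm1} shows that every such
choice works, and the statement of \cite{CH} follows as Theorem \ref{thm2}.

In characteristic $0$ the theorem is, as explained in \cite{CH}, a form of
Willis' theorem on tidy subgroups of totally disconnected locally compact
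groups \cite{W1}, \cite{W2}. Proofs of the latter using graphs were given by
M\"oller \cite{M} and by Bywaters and Tornier \cite{BT}; see \cite{BGLR} for a
survey. These proofs, like the one in \cite{CH}, construct a new subgroup or
tuple and then verify that it has the required structure. Here that
verification is not needed. We do use an auxiliary tuple $c$, essentially the
one of \cite{CH}, but we only observe that any number of its consecutive
transforms fit inside a field generated by {\em two} transforms of $b$. One
comparison of degrees with the minimum then ends the proof.

Section 1 is self-contained. In \ref{compare} we say which ingredients come
from earlier work and which steps have been removed, and in \ref{groups} we
carry the argument over to groups.

\section{The results}

\begin{para}\label{setting}{\bf Setting and notation}.
We fix $K=\si(K)$ and $a$ as above, and let $L=K(a)_\si$, an algebraic
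extension of $K(a)$. All tuples are finite tuples in $L$. We write
$$x_i=\si^i(x)\quad(i\geq 0),\qquad \mu(x/y)=[K(x,y):K(y)].$$
Call $y$ {\em full} if $L$ is algebraic over $K(y)$; then $\mu(x/y)$ is finite
for every $x$. The tuple $a$ is full, and so is any tuple containing a full
one. As $\si(K)=K$, the fields $K(y)$ and $K(y_1)$ have the same transcendence
degree over $K$, so the transforms of a full tuple are full. The following
rules will be used without comment:
$$\mu(x,x'/y)=\mu(x/y)\,\mu(x'/x,y),\qquad \mu(x/y,z)\leq\mu(x/y),\qquad
\mu(x_1/y_1)=\mu(x/y).$$
\end{para}

\begin{para}\label{lem}{\bf Lemma}.
{\em Assume that $y$ is full and $\mu(x/y,z)=\mu(x/y)$. Then
$\mu(x'/y,z)=\mu(x'/y)$ for every subtuple $x'$ of $x$. In particular, each
coordinate of $x$ has the same minimal polynomial over $K(y,z)$ as over
$K(y)$.}

\prf Adjoining $z$ cannot increase either factor of
$\mu(x/y)=\mu(x'/y)\,\mu(x/x',y)$. It leaves the product unchanged, so it
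changes neither factor. For a single coordinate, one minimal polynomial
divides the other, and their degrees are equal. \qed
\end{para}

\begin{para}\label{thm1}{\bf Theorem}.
{\em Let $b$ be a full tuple for which $s=\mu(b_1/b_0)$ is as small as
possible. Then for every $\ell>0$,
$$\mu(b_\ell/b_0)=\mu(b_1,\ldots,b_\ell/b_0)=s^\ell,$$
and therefore $K(b_0,b_\ell)=K(b_0,b_1,\ldots,b_\ell)$.}

\prf Put $d_q=\mu(b_q/b_0)$. For a finite set $I\subset\mathbb N$, put
$b_I=(b_i)_{i\in I}$.

\step{Step 1: a formula for degrees.}
If $x$ is full, then so is $(x_0,\ldots,x_k)$, and the minimality of $s$
applied to this tuple gives
\begin{equation}\label{min}
\mu(x_{k+1}/x_0,\ldots,x_k)\geq s.
\end{equation}
For $x=b$ equality holds, because $\mu(b_{k+1}/b_k)=s$. So the tuple
$(b_{j+1},\ldots,b_{j+q})$ has degree $s^q$ both over $K(b_0,\ldots,b_j)$ and
over $K(b_j)$. By Lemma \ref{lem}, $b_{j+q}$ has degree $d_q$ over these two
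fields, and hence over any field between them. Adjoining the $b_i$ in
increasing order, we find that for $I=\{i_0<\cdots<i_r\}$,
$$\mu(b_I/b_{i_0})=d_{i_1-i_0}\cdots d_{i_r-i_{r-1}}.$$
Divide this formula for $I\cup\{j\}$ by the one for $I$. We get, {\em if
$j-p<j<j+q$ and $j-p$, $j+q$ are consecutive elements of $I$},
\begin{equation}\label{gap}
\mu(b_j/b_I)=\frac{d_p\,d_q}{d_{p+q}}.
\end{equation}

\step{Step 2: the sequence $(d_q)$ is eventually geometric.}
For $q\geq1$ let $m_q=s\,d_q/d_{q+1}$. By (\ref{gap}),
$$m_q=\mu(b_1/b_0,b_{q+1},b_{q+2})\leq\mu(b_1/b_0,b_{q+2})=m_{q+1}\leq s.$$
Thus $(m_q)$ is a bounded non-decreasing sequence of positive integers; say
$m_q=m$ for all $q\geq n$, where $n\geq 1$. Then, for some constant $\gamma$,
$$d_q=\gamma\,(s/m)^q\quad\hbox{for all }q\geq n,$$
and the right-hand side of (\ref{gap}) equals $\gamma$ whenever $p,q\geq n$.

\step{Step 3: $m=1$.}
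Let $c$ list the coefficients of the minimal polynomials of the coordinates of
$b_n$ over $K(b_0,b_{2n})$. Since $b_n$ is algebraic over $K(c)$, the tuple
$c$ is full. Let $0\leq i\leq\ell$. By Step 2, $b_{n+i}$ has degree $\gamma$
over each of the three fields
$$K(b_i,b_{2n+i})\ \subseteq\ K(b_0,b_i,b_{2n+i},b_{2n+\ell})\ \supseteq\
K(b_0,b_{2n+\ell}).$$
By Lemma \ref{lem}, its coordinates have the same minimal polynomials over all
three. Over the first field, their coefficients form the tuple $c_i$. Hence
\begin{equation}\label{two}
c_0,c_1,\ldots,c_\ell\in K(b_0,b_{2n+\ell}).
\end{equation}
Using (\ref{min}) for $x=c$, and then (\ref{two}), we obtain
\begin{equation}\label{count}
s^\ell\leq\mu(c_1,\ldots,c_\ell/c_0)\leq\mu(b_0,b_{2n+\ell}/c_0)
\leq\mu(b_0/c_0)\,\gamma\,(s/m)^{2n+\ell}.
\end{equation}
As $\ell$ is arbitrary, $m=1$. So every $m_q$ equals $1$, that is,
$d_{q+1}=s\,d_q$ for all $q\geq1$. Thus $d_\ell=s^\ell$, which by Step 1 is
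also $\mu(b_1,\ldots,b_\ell/b_0)$. \qed
\end{para}

\begin{para}\label{thm2}{\bf Theorem} (Chatzidakis--Hrushovski).
{\em Let $K=\si(K)$, and let $a$ be a finite tuple with $\si(a)\in
K(a)^{alg}$. There is a finite tuple $b$ in $K(a)_\si$ such that $a\in
K(b)^{alg}$ and $\si^i(b)\in K(b,\si^\ell(b))$ whenever $0<i<\ell$. For any
such $b$,}
$$\dd(a/K)=\dd(b/K)=\ld(b/K).$$

\prf Full tuples exist and their degrees are positive integers, so Theorem
\ref{thm1} gives the first assertion. For any such $b$ we have
$$\mu(b_\ell/b_0)=\prod_{k=0}^{\ell-1}\mu(b_{k+1}/b_0,\ldots,b_k).$$
The factors are positive integers which do not increase with $k$, so they are
eventually equal to $\ld(b/K)$. Hence $\dd(b/K)=\ld(b/K)$. Finally, if $x$ and
$y$ are full, adjoining $y_0$, $y_\ell$, $x_\ell$ in turn to $K(x_0)$ shows
that
\begin{equation}\label{comm}
\mu(x_\ell/x_0)\leq\mu(y/x)\,\mu(y_\ell/y_0)\,\mu(x/y).
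\end{equation}
Apply this to $(x,y)=(a,b)$ and to $(x,y)=(b,a)$, and take $\ell$-th roots.
The limit defining $\dd(a/K)$ therefore exists and equals $\dd(b/K)$. \qed
\end{para}

\section{Comparison with earlier proofs and with the group setting}

\begin{para}\label{compare}{\bf What is borrowed and what is removed}.
(References to \cite{CH} follow the numbering of the arXiv version.) The
independence property in Step 1 is that of \cite[1.3]{CH}, and corresponds to
Willis' condition T1. Step 2 recasts \cite[Lemma 1.6]{CH}, with the single
formula (\ref{gap}) replacing the computations made there. The tuple $c$ is a
variant of the one in the proof of \cite[Theorem 1.8]{CH}, a proof which its
authors connect with the group $\mathcal L$ of \cite{W1}. The
characterisation of the good objects as those of least degree is due to Willis
\cite[Theorem 3.1]{W2}. Its version for fields is
\cite[Proposition 1.10(1)]{CH}, where it is deduced from the main theorem.

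What is new here is the count (\ref{two})--(\ref{count}), which turns
minimality directly into the conclusion. It replaces everything that follows
the definition of $c$ in \cite{CH}, namely:
\begin{itemize}
\item[(i)] the construction of a $\si$-invariant field $F$ as an infinite
intersection;
\item[(ii)] the degree computations over $F$ which show that
$c\in K(\si^{-\ell}(c),\si^\ell(c))$ for large $\ell$;
\item[(iii)] a second use of the stabilisation lemma, this time for $c$, with
a further argument to reach $\si^i(c)\in K(c,\si^\ell(c))$.
\end{itemize}
In addition, we never leave $K(a)_\si$, so inversive closures and negative
powers of $\si$ do not occur. No result on limit degrees is quoted, and
ordinary minimal polynomials replace the triangular systems of
\cite[1.7]{CH}.
\end{para}

\begin{para}\label{groups}{\bf Totally disconnected locally compact groups}.
Let $G$ be such a group and $\alpha$ an automorphism of $G$ as a topological
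group. The {\em scale} $s(\alpha)$ is the least value of
$[\alpha(U):\alpha(U)\cap U]$ as $U$ ranges over the compact open subgroups of
$G$. The same argument proves the following known result (\cite{W2},
\cite{M}).

\smallskip\noindent
{\bf Proposition}. {\em If $U$ attains the minimum, then for every $\ell>0$,
$$[\alpha^\ell(U):\alpha^\ell(U)\cap U]=s(\alpha)^\ell\quad\hbox{and}\quad
U\cap\alpha^\ell(U)=\bigcap_{i=0}^\ell\alpha^i(U).$$}

\prf Replace full tuples by compact open subgroups, and concatenation by
intersection. Put $X_i=\alpha^{-i}(X)$ and $\mu(X/Y)=[Y:X\cap Y]$, so that
$\mu(U_1/U_0)=s(\alpha)$. The three rules of \ref{setting} hold. Hence so do
the first assertion of Lemma \ref{lem}, and Steps 1 and 2 with $U$ in place of
$b$.

As in \cite[2.3]{CH}, minimal polynomials have a group-theoretic substitute.
Let
$$S(X,Y)=\{g\in G\mid gYX=YX\}.$$
This subgroup contains $Y$ and is contained in $YX$, so it is compact and
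open. The set $YX$ consists of $\mu(X/Y)$ left cosets of $X$. Consequently
$\mu(X/Y,Z)=\mu(X/Y)$ implies $(Y\cap Z)X=YX$, and so $S(X,Y\cap Z)=S(X,Y)$.
Take $C=S(U_n,U_0\cap U_{2n})$. The three equal degrees of Step 3 give, for
$0\leq i\leq\ell$,
$$C_i=S(U_{n+i},U_i\cap U_{2n+i})=S(U_{n+i},U_0\cap U_{2n+\ell})
\supseteq U_0\cap U_{2n+\ell}.$$
This is the analogue of (\ref{two}), and (\ref{count}) follows as before. We
conclude that $\mu(U_\ell/U_0)=\mu(U_1,\ldots,U_\ell/U_0)=s(\alpha)^\ell$, and
it remains to apply $\alpha^\ell$. \qed

\smallskip
By \cite{M}, the first equality of the proposition, for all $\ell$, is
equivalent to $U$ being tidy in the sense of Willis. Together with the
analogue of (\ref{comm}), it also gives M\"oller's formula
$s(\alpha)=\lim_{\ell}\,[\alpha^\ell(V):\alpha^\ell(V)\cap V]^{1/\ell}$ for an
arbitrary compact open subgroup $V$.
\end{para}

\end{document}
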